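# Optimal inference for the link function of high-dimensional single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the minimax rate for estimating the link function of a single-index model with $n$ observations and $p$ covariates. For links of smoothness $m>1$ it is
$$n^{-m/(2m+1)}+\Big\{\frac{p}{n\log(e+p/p_*)}\Big\}^{m/2},\qquad p_*=n^{(2m-1)/(2m+1)}.$$
This holds for an unknown non-Gaussian design up to dimensions within a logarithmic power of $n$. It holds for all $p\le n$ if the design is standard Gaussian and the mean slope of the link is bounded away from zero. In particular, the univariate rate is attainable if and only if $p=O(p_*)$. For $p=o(p_*)$ our estimator is asymptotically equivalent to a local polynomial estimator that knows the index. A uniform Bahadur representation yields bootstrap simultaneous confidence bands up to the same dimension exponent. The lower bound rests on an inequality for the Fisher information of exchangeable mixtures.

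## 1 Introduction

The *single-index model*
$$Y=g_0(X^\top\beta_0)+\varepsilon,\qquad \beta_0\in\mathbb R^p,\quad|\beta_0|=1,\tag{1.1}$$
reduces a $p$-dimensional regression problem to a direction $\beta_0$ and a univariate link function $g_0$. For fixed $p$ the direction can be estimated at the rate $n^{-1/2}$ (Ichimura, 1993; Härdle et al., 1993), and the regression function at the univariate rate (Gaïffas and Lecué, 2007). Inference on $g_0$ may then proceed as if $\beta_0$ were known, both pointwise (Carroll et al., 1997) and uniformly (Gu and Yang, 2015). Our starting point is the work of Tang and Dette (2024), who study Bahadur representations, minimax optimality and confidence bands for smoothing splines in a partially linear version of (1.1), again for fixed $p$.

For growing $p$, attention has mostly been given to the direction or to prediction (Alquier and Biau, 2013; Plan et al., 2017; Eftekhari et al., 2021). Without sparsity both errors are at least of order $(p/n)^{1/2}$, which exceeds the univariate rate once $p\gg n^{1/(2m+1)}$. The closest work on the link itself is Sawaya et al. (2024). For Gaussian covariates, monotone links and $p\asymp n$, they obtain the rate $(\log n)^{-m/2}$ by deconvolution, under an additional condition on the joint law of the errors in the estimated indices. For optimality they refer to Fan and Truong (1993), whose lower bound concerns an errors-in-variables model. It does not cover procedures that use the full covariate vectors. To our knowledge, the optimal rate for $g_0$ and the range of dimensions in which the unknown index is harmless have not been determined.

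**Main contributions.** We answer both questions by proving that the minimax $L^2$-rate is
$$r_{n,p}=n^{-m/(2m+1)}+\Big\{\frac{p}{n\log(e+p/p_*)}\Big\}^{m/2},\qquad p_*=n^{(2m-1)/(2m+1)}.\tag{1.2}$$

First, we attain this rate without monotonicity of the link and without symmetry or knowledge of the design distribution. The link can therefore be estimated much more accurately than the index at which it is evaluated. For example, if $m=4$ and $p=n^{7/9}$, the error of the index is of order $n^{-1/9}$, while that of the link is $n^{-4/9}$.

Second, we prove a matching lower bound for every $2\le p\le n$, including the logarithmic factor. In particular, the rate $(\log n)^{-m/2}$ cannot be improved when $p\asymp n$.

Third, we establish oracle equivalence for $p=o(p_*)$ and construct confidence bands with uniformly exact asymptotic coverage for $p\le p_*n^{-\eta}$, for any $\eta>0$.

Several earlier ideas enter the proofs. Unbiased estimation of Taylor polynomials goes back to Ibragimov et al. (1986), and we use the sample-splitting form of Koltchinskii and Li (2023). Polynomials of logarithmic degree were used by Lepski et al. (1999). These papers treat a known functional, whereas here a nearly unbiased index estimator has to be constructed together with the unknown link. Our lower bound uses leave-one-out posteriors and independent posterior draws, as in the statistical physics approach to inference (see Barbier et al., 2019).

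**Organization.** Section 2 defines the estimator and states its convergence rate and Bahadur representation. Section 3.1 establishes minimax optimality, and Section 3.2 develops confidence bands. All proofs are given in the supplement following the references.

## 2 Asymptotic properties of a debiased link estimator

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. observations from (1.1), with $2\le p\le n$. We estimate $g_0$ on $\mathcal I=[-1,1]$.

**Notations.** We write $|\cdot|$ for Euclidean and spectral norms, $\|\cdot\|_q$ for the $L^q$-norm of a random variable, and $e_1$ for the first unit vector. Let $T=X^\top\beta_0$ and
$$h_*=n^{-1/(2m+1)},\qquad \delta=\max\{(p/n)^{1/2},\,n^{-(m+1)/(4m+2)}\},\qquad \Lambda=n\delta^{2m+1}.$$
The second entry in the maximum is polynomially smaller than $h_*$ and is only a technical convenience. Constants $c,C>0$ may change from line to line and never depend on $n$ or $p$. Stochastic orders are uniform over the stated dimensions and distributions.

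### 2.1 Assumptions

Fix $m>1$ and a constant $L$, and put $\ell=\lceil m\rceil-1$. Let $\mathcal G$ be the set of functions $g:\mathbb R\to\mathbb R$ with
$$|g(0)|\le L,\qquad \max_{1\le j\le \ell}\|g^{(j)}\|_\infty\le L,\qquad |g^{(\ell)}(s)-g^{(\ell)}(t)|\le L|s-t|^{m-\ell}.$$

**Assumption 1.** $g_0\in\mathcal G$ and $\sup_{\mathcal I}|g_0'|\ge1/L$.

**Assumption 2.** $\mathbb E(\varepsilon|X)=0$ and $\mathbb E\{\exp(\varepsilon^2/L^2)|X\}\le2$.

**Assumption 3.**

(a) For all orthonormal $u,v$, the pair $(X^\top u,X^\top v)$ has a density $f_{u,v}(z)\le L\exp(-|z|^2/L)$. Moreover, $f_{\beta_0,v}(z)\ge1/L$ for $|z|\le5$.

(b) The function $R(t)=\mathbb E(X|T=t)$ is $L$-Lipschitz on $[-4,4]$.

Assumption 3 involves only two-dimensional projections. It holds, for example, for the sum of an arbitrary sub-Gaussian vector and an independent $N(0,\sigma^2I_p)$ vector. Multimodal designs with nonlinear $R$ are thus included.

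We take $L\ge2$ large enough that standard normal covariates and errors are admitted. Let $\mathcal P$ be the set of distributions satisfying Assumptions 1–3. Let $\mathcal P_G\subset\mathcal P$ consist of those with $X\sim N(0,I_p)$ and $|\mathbb Eg_0'(T)|\ge1/L$.

The pairs $(g_0,\beta_0)$ and $(g_0(-\,\cdot),-\beta_0)$ define the same model. We therefore use the loss
$$\mathfrak R(g,g_0)=\min_\pm\|g-g_0(\pm\,\cdot)\|_{L^2(\mathcal I)}.$$
Once a pilot direction $u$ has been computed, $(g_0,\beta_0)$ denotes the representation with $u^\top\beta_0\ge0$.

### 2.2 Construction of the estimator

Split the sample into three parts of sizes proportional to $n$. The first part provides an index estimator whose bias is far below its stochastic error.

An *index rule centered at $b$*, where $|b-\beta_0|\le C\delta$, maps $N$ new observations to a vector $B$ such that
$$\mathbb EB=b,\qquad \|v^\top(B-b)\|_q\le C_qN^{-1/2}|v|\qquad(v\in\mathbb R^p,\ q\ge2).\tag{2.1}$$
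We require this for all $Cn/\log^2n\le N\le n$, with $b$ independent of $N$. Expectations are conditional on the data used to build the rule. The following result is proved in Section B.2.

**Proposition 2.1.** *There is $A_0=A_0(m)$ such that the following holds on $\mathcal P$ for $p\le n/(\log n)^{A_0}$. With probability tending to one, the construction of Sections B.1 and B.2 yields a unit vector $u$ and an index rule centered at $b$ with*
$$|u-\beta_0|\le C\delta,\qquad |b-\beta_0|\le C\delta^{c}\max(\delta,h_*)^m,$$
*where $c>0$ depends only on $m$.*

For each $1\le j\le J=\lceil\log n\rceil$, divide the second part into $j$ equal blocks and apply the rule to obtain $B_1,\dots,B_j$. Put $\Pi_0=1$ and, for a smooth function $F$,
$$\Pi_j(x)=\prod_{i=1}^jx^\top(B_i-u),\qquad F^\sharp(x)=\sum_{j=0}^J\frac{F^{(j)}(x^\top u)}{j!}\,\Pi_j(x).\tag{2.2}$$
The mean of $F^\sharp(x)$ is the Taylor approximation of $F(x^\top b)$ around $x^\top u$.

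Let $K\ge0$ be a Schwartz function with $K(0)>0$ whose Fourier transform is supported in $[-1,1]$. With $U(z)=(1,z,\dots,z^\ell)^\top$, define
$$K_t(z)=\frac1hK\Big(\frac{z-t}h\Big)U\Big(\frac{z-t}h\Big),\qquad A_t(z)=K_t(z)\,U\Big(\frac{z-t}h\Big)^{\!\top}.$$
Let $\mathbb P_n$ denote the average over the third part, of size $n_1$. Our estimator is
$$\hat g_n(t)=e_1^\top\hat M(t)^{-1}\hat V(t),\qquad \hat M(t)=\mathbb P_nA_t^\sharp(X),\quad\hat V(t)=\mathbb P_n\{YK_t^\sharp(X)\},\tag{2.3}$$
with $\hat g_n(t)=0$ if $\hat M(t)$ is singular.

### 2.3 Convergence rate and Bahadur representation

The next theorem is proved in Section B.3.

**Theorem 2.2 (Convergence rate).** *Let $h=h_*$ if $\Lambda\le1$, and $h=\delta\{c_1\log(e\Lambda)\}^{-1/2}$ otherwise, for a small constant $c_1>0$.*

*(i) On $\mathcal P$, for $p\le n/(\log n)^{A_0}$ with $A_0=A_0(m)$ large enough, $\mathfrak R(\hat g_n,g_0)=O_p(r_{n,p})$.*

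*(ii) On $\mathcal P_G$ the same holds for all $p\le n$, with a pilot and an index rule computed from sample means of $YX$.*

Let $\hat g_{\rm or}$ be the ordinary local polynomial estimator with the same kernel, degree and bandwidth, computed from the unobservable pairs $(T_i,Y_i)$ of the third part. That part may be any fixed fraction of the sample below one. Put $M(t)=\mathbb EA_t(T)$. The following result is proved in Section B.4.

**Theorem 2.3.** *Consider the class $\mathcal P$, and let $h\le Ch_*$ and $\eta>0$.*

*(i) If $\delta/h\to0$, then $\hat g_n-\hat g_{\rm or}=o_p\{(nh)^{-1/2}\}$, both at each point of $\mathcal I$ and in $L^2(\mathcal I)$.*

*(ii) If $h\ge n^\eta\delta$, then $\sup_{\mathcal I}|\hat g_n-\hat g_{\rm or}|=O_p\{n^{-c}(nh)^{-1/2}\}$ for some $c>0$. If also $h\le n^{-\eta}h_*$, then*
$$\sup_{t\in\mathcal I}\big|\hat g_n(t)-g_0(t)-e_1^\top M(t)^{-1}\mathbb P_n\{\varepsilon K_t(T)\}\big|=O_p\{n^{-c}(nh)^{-1/2}\}.\tag{2.4}$$

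**Remark 2.1.**

(a) For $h\asymp h_*$, the condition in Theorem 2.3(i) is exactly $p=o(p_*)$.

(b) The correction (2.2) matters even for Gaussian designs. If $m>2$ and $u^\top\beta_0=1-s$, then $\mathbb E(Y|X^\top u=t)=g_0(t)+s\{g_0''(t)-tg_0'(t)\}+o(s)$. Smoothing along an independently estimated direction thus generally has a bias of order $p/n$, however smooth the link is.

(c) The construction uses $m$ and $L$. The pilot in Theorem 2.2(i) is found by exhaustive search, whereas the estimator in (ii) is computable in polynomial time. For unknown designs, the range $n/(\log n)^{A_0}<p\le n$ is not covered.

## 3 Statistical consequences

### 3.1 Minimax optimality

The following theorem is proved in Section C.2.

**Theorem 3.1.** *There is $c>0$ such that, for all large $n$ and all $2\le p\le n$,*
$$\inf_{\tilde g}\sup_{\mathcal P_G}\mathbb P\{\mathfrak R(\tilde g,g_0)\ge c\,r_{n,p}\}\ge1/8,$$
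*where the infimum is over all estimators. Hence $r_{n,p}$ is the minimax rate in both settings of Theorem 2.2, and the rate $n^{-m/(2m+1)}$ is attainable if and only if $p=O(p_*)$.*

The proof uses only independent standard normal errors and links with $1/2\le g_0'\le3/2$. The lower bound therefore also applies to monotone links and to partially linear models that contain (1.1).

Under a suitable prior on $\beta_0$, rapid oscillations of the link are almost invisible in the predictive distribution of one observation. The next lemma, proved in Section C.1, transfers this property to the whole sample.

**Lemma 3.2.** *Let $\beta$ have a prior that does not depend on $\theta\in\mathbb R$. Given $\beta$, let $O_1,O_2,\dots$ be i.i.d. with density $f_{\theta,\beta}$ and square-integrable scores $S_i=\partial_\theta\log f_{\theta,\beta}(O_i)$. Assume that differentiation and integration may be interchanged. Then the Fisher information $I_n$ about $\theta$ in the marginal law of $O_1,\dots,O_n$ satisfies*
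$$I_n\le4n\,\mathbb E\big\{\mathbb E(S_1|O_1,\dots,O_{2n})^2\big\}.$$

### 3.2 Simultaneous confidence bands

By (2.4), the bootstrap need not repeat the estimation of the index.

---

**Algorithm 1.** Simultaneous confidence band for the link function

**Input:** Data, bandwidth $h$, nominal level $\alpha$.

1. Compute $u$, $\hat M$ and $\hat g_n$.
2. With independent standard normal multipliers $\zeta_i$, form
$$\mathbb G^*(t)=\mathbb P_n\big[\zeta\,\{Y-\hat g_n(t)\}\,e_1^\top\hat M(t)^{-1}K_t(X^\top u)\big].$$
3. Let $\hat Q_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of $\max_{t\in\mathcal T}|\mathbb G^*(t)|$, where $\mathcal T=\mathcal I\cap n^{-1}\mathbb Z$.

**Output:** $\mathfrak C_n(\alpha)=\{g:\sup_{\mathcal I}|g-\hat g_n|\le\hat Q_{1-\alpha}\}$.

---

Its validity is proved in Section C.3.

**Theorem 3.3.** *Let $n^\eta\delta\le h\le n^{-\eta}h_*$ for some $\eta>0$. Uniformly over the distributions in $\mathcal P$ with $\operatorname{Var}(\varepsilon|X)\ge1/L$,*
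$$\mathbb P\{g_0\in\mathfrak C_n(\alpha)\}\to1-\alpha,\qquad \hat Q_{1-\alpha}=O_p\big(\{\log n/(nh)\}^{1/2}\big).$$

**Remark 3.1.** If $p$ is polynomially smaller than $p_*$, we may take $h=n^{-\eta}h_*$ with $\eta$ arbitrarily small. The width then comes within an arbitrarily small power of $n$ of the univariate rate. If $p$ is polynomially larger than $p_*$, this is impossible for any uniformly valid band with $\alpha<1/8$, by Theorem 3.1 applied to its center. The dimension exponent is therefore sharp for bands as well.

# Supplement

## Organization and notations

Section A analyzes (2.3) for an arbitrary index rule. Sections B and C prove the results of Sections 2 and 3. Quantities computed from earlier blocks are treated as fixed, and $\mathbb E_X$ integrates over one new observation only. We put $\rho=\delta/h$. Since $m>1$, the definition of $\delta$ gives
$$n\delta^2\ge\max(p,n^{1/3}),\qquad h_*^m\le\delta,\qquad n\delta^{2+1/m}\ge n\delta^3\ge n^c.\tag{$\star$}$$

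## A The link estimator for a given index rule

Throughout this section, $u$ is a unit vector with $|u-\beta_0|\le C\delta$, and an index rule centered at $b$ is given.

### A.1 Moment bounds

The *weight along $v_0$*, for $1/2\le|v_0|\le2$, is $W(x)=h^{-1}(1+|x^\top v_0-t|/h)^{-2}$. For such a weight, and for $W\equiv1$,
$$\mathbb EW\le C,\qquad\mathbb EW|X^\top v|^r\le(C\sqrt r\,|v|)^r,\qquad \mathbb EW|X|^r\le(C\sqrt{p+r})^r\qquad(r\ge1).\tag{A.1}$$
For the first two bounds, apply Assumption 3(a) in a plane containing $v_0$ and $v$, and note that $W$ has bounded integral along $v_0$. A $1/2$-net of the sphere then gives $\mathbb EW\exp(c|X|^2)\le C5^p$, which implies the third.

**Lemma A.1.** *Let $\Pi_j$, $1\le j\le\lceil\log n\rceil$, be computed from $N$ observations, in blocks large enough for (2.1). Put $\delta_N=\delta(n/N)^{1/2}$ and $\bar\Pi_j(x)=\{x^\top(b-u)\}^j$. For fixed $q\ge2$, $W$ as in (A.1) and any nonrandom function $G$,*
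$$\{\mathbb EW|\Pi_j(X)|^q\}^{1/q}\le(C\sqrt j\,\delta_N)^j,\tag{A.2}$$
$$\|\mathbb E_X\{WG(\Pi_j-\bar\Pi_j)\}\|_q\le C^jN^{-1/2}(\sqrt j\,\delta_N)^{j-1}(\mathbb EWG^2)^{1/2}.\tag{A.3}$$

*Proof.* For fixed $x$, independence and (2.1) give
$$\|\Pi_j(x)\|_q\le\{|x^\top(b-u)|+C|x|(j/N)^{1/2}\}^j.$$
Apply (A.1) with $r=qj$ and use $p+qj\le Cn\delta^2$. This proves (A.2).

For (A.3) we may assume $q\ge4$. Write
$$\Pi_j(x)-\bar\Pi_j(x)=\sum_{i=1}^jx^\top(B_i-b)\,Q_i(x),\qquad Q_i(x)=\bar\Pi_{i-1}(x)\prod_{l>i}x^\top(B_l-u).$$
The $i$th summand contributes $z_i^\top(B_i-b)$, where $z_i=\mathbb E_X(WGQ_iX)$ is independent of $B_i$. Hölder's inequality, applied in each direction, gives
$$|z_i|\le C(\mathbb EWG^2)^{1/2}(\mathbb E_XWQ_i^4)^{1/4}.$$
By the argument for (A.2), the last factor has $L^q$-norm at most $C(C\sqrt j\delta_N)^{j-1}$. Now apply (2.1) conditionally on $z_i$, sum over $i$, and absorb $j^{3/2}$ into $C^j$. ∎

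Rosenthal's inequality and $W\le1/h$ show that, for $h\le1$ and $nh\ge1$,
$$\|(\mathbb P_n-\mathbb E_X)(WH)\|_q\le C(nh)^{-1/2}(\mathbb EW|H|^q)^{1/q}.\tag{A.4}$$
By conditioning, $H$ may depend on other parts of the sample.

For a continuously differentiable process $\mathbb Z$, put $\mathbb Z^\circ=\mathbb Z-\mathbb E\mathbb Z$ and
$$[\mathbb Z]_q=\sup_{|t|\le4}\{\|\mathbb Z^\circ(t)\|_q+h\|\partial_t\mathbb Z^\circ(t)\|_q\}.$$
Bounding the supremum on each interval of length $h$ by the fundamental theorem of calculus gives
$$\Big\|\sup_{|t|\le4}|\mathbb Z^\circ(t)|\Big\|_q\le Ch^{-1/q}[\mathbb Z]_q.\tag{A.5}$$

**Lemma A.2.** *Let $h\le1$, $nh\ge1$ and $F_t(z)=h^{-1}\Phi((z-t)/h)$, where $\Phi$ is a Schwartz function with Fourier support in $[-1,1]$. Put $\mathbb A(t)=\mathbb P_nF_t^\sharp(X)$ and $\mathbb B(t)=\mathbb P_n[\{Y-g_0(t)\}F_t^\sharp(X)]$. Then*
$$[\mathbb A]_q\le Ce^{C\rho^2}(nh^2)^{-1/2},\qquad[\mathbb B]_q\le Ce^{C\rho^2}(nh)^{-1/2}.$$
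*If $\rho\le1$, and $\mathbb B_{\rm or}$ is defined with $F_t(T)$ in place of $F_t^\sharp(X)$, then*
$$[\mathbb B-\mathbb B_{\rm or}]_q\le C(\rho+\sqrt h)(nh)^{-1/2}.$$

*Proof.* Fourier inversion and integration by parts give $|\Phi^{(j)}(z)|\le C(1+j)^3(1+|z|)^{-3}$. With $W$ the weight along $u$, it follows that $|F_t^{(j)}(X^\top u)|\le C^{j+1}h^{-j}W$ and
$$|\{g_0(T)-g_0(t)\}F_t^{(j)}(X^\top u)|\le C^{j+1}h^{-j}W\,\{h+|X^\top(u-\beta_0)|\}.$$
Let $G_j=\{Y-g_0(t)\}F_t^{(j)}(X^\top u)$. Up to the factor $1/j!$, the centered $j$th term of $\mathbb B$ is
$$(\mathbb P_n-\mathbb E_X)(G_j\Pi_j)+\mathbb E_X\{G_j(\Pi_j-\bar\Pi_j)\}.$$
By (A.4), the Cauchy–Schwarz inequality and (A.2), the first summand has $L^q$-norm at most $C(nh)^{-1/2}(C\sqrt j\rho)^j$, where the last factor is one for $j=0$.

The second summand vanishes for $j=0$, and $\varepsilon$ does not contribute to it. By (A.3) its norm is at most $C^jn^{-1/2}(1+\rho)(\sqrt j\rho)^{j-1}$. For $\mathbb A$ the same bounds hold with $1/h$ in place of $1+\rho$. They can be summed because
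$$\sum_{j\ge1}C^jj^{j/2}\rho^{j-1}/j!\le C'e^{C'\rho^2}.$$

If $\rho\le1$, the terms of $\mathbb B$ with $j\ge1$ thus contribute $C\{\rho(nh)^{-1/2}+n^{-1/2}\}$. For $j=0$, write
$$F_t(X^\top u)-F_t(T)=\int_0^1F_t'(X^\top u_s)\,X^\top(u-\beta_0)\,ds,\qquad u_s=\beta_0+s(u-\beta_0).$$
Applying (A.4) with the weight along $u_s$ gives $C\rho(nh)^{-1/2}$.

Finally, $h\partial_tF_t$ has the same form as $F_t$. The only additional term in $h\partial_t\mathbb B$ is $-hg_0'(t)\mathbb A(t)$, whose centered norm is at most $Ce^{C\rho^2}n^{-1/2}$. The same holds for $\mathbb B_{\rm or}$. ∎

### A.2 A preparatory rate

**Proposition A.3.** *Let $h\to0$, $|b-\beta_0|=o(h)$ and $\rho^2\le c_0\log n$ for a small constant $c_0$. Then*
$$\|\hat g_n-g_0\|_{L^2[-4,4]}=O_p\big\{h^m+|b-\beta_0|+e^{C\rho^2}(nh)^{-1/2}\big\}.$$

*Proof.* In the means of $\hat M$ and $\hat V$, replacing $F_t^\sharp(X)$ by $F_t(X^\top b)$ costs a Taylor remainder of at most
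$$Ch^{-1}(C\rho/\sqrt J)^{J+1}\le n^{-2}.$$
Differentiating along the segment from $\beta_0$ to $b$ and using (A.1) gives $|\mathbb EA_t(X^\top b)-M(t)|\le C|b-\beta_0|/h$. Hence Lemma A.2 and (A.5), with $q=2$, yield
$$\sup_{|t|\le4}|\hat M(t)-M(t)|=O_p\big\{e^{C\rho^2}(nh^3)^{-1/2}+|b-\beta_0|/h\big\}.\tag{A.6}$$
This is $o_p(1)$ for small $c_0$, by $(\star)$ and $nh^3=n\delta^3/\rho^3$. The density of $T$ is bounded below on $[-9/2,9/2]$, so $\lambda_{\min}\{M(t)\}\ge c$. Thus $\hat M^{-1}$ is uniformly bounded with probability tending to one.

Let $P_t(z)=U((z-t)/h)^\top c_t$ be the Taylor polynomial of $g_0$ at $t$. Then
$$\hat g_n(t)-g_0(t)=e_1^\top\hat M(t)^{-1}\Delta(t),\qquad\Delta=\hat V-\hat Mc_t=\mathbb B-\hat M\{c_t-g_0(t)e_1\},\tag{A.7}$$
where $\mathbb B$ is formed with $F_t=K_t$. Since $|c_t-g_0(t)e_1|\le Ch$, Lemma A.2 gives $\|\Delta^\circ(t)\|_2\le Ce^{C\rho^2}(nh)^{-1/2}$.

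Moreover, $\mathbb E\Delta(t)=\mu_t(b)+O(n^{-2})$, where
$$\mu_t(v)=\mathbb E\big[K_t(X^\top v)\{g_0(T)-P_t(X^\top v)\}\big].$$
The derivative of the integrand with respect to $X^\top v$ is bounded by $CW\{1+|X^\top(v-\beta_0)|/h\}$, with $W$ the weight along $v$. Also $|g_0(z)-P_t(z)|\le C|z-t|^m$. Consequently
$$|\mu_t(\beta_0)|\le Ch^m,\qquad|\mu_t(b)-\mu_t(\beta_0)|\le C|b-\beta_0|.\tag{A.8}$$
Integrating $\mathbb E|\Delta(t)|^2$ over $t$ completes the proof. ∎

## B Proofs of the results in Section 2

In Sections B.1 and B.2 we have $\delta\le(\log n)^{-A_0/2}$ for large $n$. Any given power of $\log n$ is therefore dominated by any given positive power of $1/\delta$, once $A_0$ is large enough.

### B.1 The pilot direction

Let $\mathcal G_\delta\subset\mathcal G$ be a minimal $\delta$-net for the supremum norm on $[-\log n,\log n]$. The usual entropy bound for Hölder balls, applied on unit intervals, and $(\star)$ give
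$$\log|\mathcal G_\delta|\le C\delta^{-1/m}\log^2n=o(n\delta^2).$$
Let $\mathcal S_\delta$ be a maximal $\delta$-separated subset of the unit sphere. On a block of size proportional to $n$, minimize the residual sum of squares over $\mathcal G_\delta\times\mathcal S_\delta$, and let $u$ be the resulting direction.

**Lemma B.1.** *With probability tending to one, $|u-\beta_0|\le C\delta$.*

*Proof.* For a candidate $(g,v)$ put $f(x)=g(x^\top v)-g_0(x^\top\beta_0)$. Its excess criterion is $\sum_i\{f(X_i)^2-2\varepsilon_if(X_i)\}$. The candidate nearest to the truth has $\|f(X)\|_4\le C\delta$. By Chebyshev's inequality, its excess criterion is at most $C_1n\delta^2$ with probability tending to one.

For any candidate and a small constant $\lambda>0$, Assumption 2 gives
$$\mathbb Ee^{-\lambda(f^2-2\varepsilon f)}\le\mathbb Ee^{-\lambda f^2/2}\le\exp\{-c\,\mathbb E\min(f^2,1)\}.$$
Let $\vartheta$ be the angle between $v$ and $\beta_0$, and choose $t_0\in\mathcal I$ with $|g_0'(t_0)|\ge1/L$. In the plane of $v$ and $\beta_0$, take a square of small fixed size centered at $t_0\beta_0$, with one side parallel to $v$.

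On each segment of this square orthogonal to $v$, the function $f$ is monotone with slope at least $\sin\vartheta/(2L)$ in absolute value. Thus $|f|\ge c\sin\vartheta$ on half of the segment. Assumption 3(a) yields
$$\mathbb E\min(f^2,1)\ge c\,d(v)^2,\qquad d(v)=\min_\pm|v\mp\beta_0|.$$
At most $2(2l+3)^p$ points of $\mathcal S_\delta$ have $d(v)<(l+1)\delta$. The probability that a candidate with $d(v)\ge l_0\delta$ has excess criterion at most $C_1n\delta^2$ is therefore bounded by
$$2|\mathcal G_\delta|\sum_{l\ge l_0}(2l+3)^p\exp\{(\lambda C_1-cl^2)n\delta^2\}.$$
This tends to zero for a large constant $l_0$. ∎

### B.2 Proof of Proposition 2.1

Put
$$\kappa=\min(m-1,1),\qquad\gamma=\kappa/10,\qquad\eta_0=\gamma/(2m),\qquad h_0=\max(\delta^{1-\eta_0},h_*).$$
Then $h_0^m\le\delta$ and $\delta\log n\le h_0$. We reduce the bias by repeated use of the following lemma.

**Lemma B.2.** *From an index rule centered at $b$ and a new block of size proportional to $n$, one can construct, with probability tending to one, an index rule centered at $b'$ with*
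$$|b'-\beta_0|\le\delta^\gamma(h_0^m+|b-\beta_0|).$$

*Proof.* Steps 1–3 use separate sub-blocks, and their conclusions hold with probability tending to one. We write $\mathbb P_N$ for the average over the block in use. Let $e_n=(h_0^m+|b-\beta_0|)\log n$, so that $e_n\le\delta^{1/2}$.

*Step 1: a smooth link estimate.* Proposition A.3 with $h=h_0$ gives an estimate within $e_n$ of $g_0$ in $L^2[-4,4]$. Replace it by a nearest element of $\mathcal G$. Convolve this element, at bandwidth $h_0$, with a smooth compactly supported kernel that reproduces polynomials of degree $\ell$.

The result $\tilde g$ has $|\tilde g(0)|\le C$, a derivative that is $\kappa$-Hölder with bounded constant, and
$$\|\tilde g-g_0\|_{L^2[-4,4]}\le Ce_n,\qquad\|\tilde g^{(j)}\|_\infty\le C_jh_0^{1-j}\quad(j\ge1).$$
If $|\tilde g'-g_0'|=s$ somewhere in $[-4,4]$, it exceeds $s/2$ on a subinterval of length $cs^{1/\kappa}$. This forces $s^{2+3/\kappa}\le Ce_n^2$. Hence $\sup_{[-4,4]}|\tilde g'-g_0'|\le C\delta^{2\gamma}$.

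*Step 2: an orthogonal score.* Let $w(t)=(2-|t|)_+$, $\lambda=\delta^{1/2}$ and $w_\lambda=\lambda^{-1}w(\cdot/\lambda)$. Assumption 3 gives $|R|\le C_R$ on $[-4,4]$. For $|t|\le2$, let $\hat R(t)$ be the projection onto the ball of radius $C_R$ of
$$\mathbb P_N\{Xw_\lambda(X^\top u-t)\}\big/\mathbb P_Nw_\lambda(X^\top u-t),\qquad 0/0=0.$$
By (A.1), numerator and denominator have total variance $O\{p/(n\lambda)\}$. Replacing $u$ by $\beta_0$ changes their means by $O(\delta/\lambda)$. After this replacement, the mean of the denominator is bounded below and the ratio of the means is $R(t)+O(\lambda)$. Thus $\mathbb E|\hat R(t)-R(t)|^2\le C\delta$, and Markov's inequality gives $\int_{-2}^2|\hat R-R|^2\le\delta^{1/2}$.

Define
$$\hat\psi(X)=(w\tilde g')(X^\top u)\{X-\hat R(X^\top u)\},\qquad\psi(X)=(wg_0')(T)\{X-R(T)\}.$$
Both are sub-Gaussian vectors, and $\mathbb E(\psi|T)=0$. First replace $(\tilde g',\hat R)$ by $(g_0',R)$. Then replace $u$ by $\beta_0$, using that $wg_0'$ and $wg_0'R$ are $\kappa$-Hölder. This gives
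$$\sup_{|v|=1}\|v^\top(\hat\psi-\psi)\|_2\le C\delta^{2\gamma}.\tag{B.1}$$

*Step 3: the Jacobian.* Let $\hat H=\mathbb P_N\{\hat\psi\,\tilde g'(X^\top u)X^\top\}+uu^\top$ and $\bar H=\mathbb E\hat H$. Bernstein's inequality on two $1/4$-nets of the sphere gives $|\hat H-\bar H|\le C\delta$. By Step 1 and (B.1), $\bar H$ is within $C\delta^{2\gamma}$ of
$$\mathbb E\{w(T)g_0'(T)^2\operatorname{Cov}(X|T)\}+\beta_0\beta_0^\top.$$
The first matrix annihilates $\beta_0$. By Assumptions 1 and 3(a), it is at least $cI$ on $\beta_0^\perp$. Hence $|\hat H^{-1}|\le C$.

*Step 4: the new rule.* Split $N$ new observations into four equal blocks. The first two give outputs $B_1,B_2$ of the old rule. The third gives $\tilde g^\sharp$ as in (2.2), with $J$ replaced by the constant $J_0=\lceil m/\eta_0\rceil$. Averaging over the fourth, put
$$B'=B_1+\hat H^{-1}\Big[\mathbb P_N\big\{\hat\psi(X)(Y-\tilde g^\sharp(X))\big\}+\tfrac12u\,(1-B_1^\top B_2)\Big].$$
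Its mean $b'$ does not depend on $N$.

We verify the moment bound in (2.1), using $\delta_N\le Ch_0$. By (A.2), each unit projection of the averaged vector has $L^q$-norm at most $C(1+\sum_{j=1}^{J_0}h_0^{1-j}\delta_N^j)\le C$. By Rosenthal's inequality, the fluctuation of the average around its conditional mean is therefore $O(N^{-1/2})$. By (A.3), the fluctuation of the conditional mean is at most
$$CN^{-1/2}\sum_{j=1}^{J_0}(\delta_N/h_0)^{j-1}\le CN^{-1/2}.$$
The same order holds for $B_1^\top B_2-|b|^2=(B_1-b)^\top B_2+b^\top(B_2-b)$, since $\||B_2|\|_q\le C$.

*Step 5: its bias.* Replacing $\tilde g^\sharp(X)$ by $\tilde g(X^\top b)$ in the mean costs $O(h_0^{-J_0}\delta^{J_0+1})=O(\delta^{m+1})$. Since $\mathbb E(\psi|T)=0$,
$$|\mathbb E\{\hat\psi\,(g_0-\tilde g)(T)\}|=|\mathbb E\{(\hat\psi-\psi)(g_0-\tilde g)(T)\}|\le C\delta^{2\gamma}e_n+Ce^{-c/\delta^2}.$$
Here we used (B.1) on $\{|T|\le4\}$. On the complement, the integrand vanishes unless $|X^\top(u-\beta_0)|>2$.

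Hölder continuity of $\tilde g'$ and the identity $|b|^2-1=(b+\beta_0)^\top(b-\beta_0)$ give
$$\mathbb E\big[\hat\psi\{\tilde g(T)-\tilde g(X^\top b)\}\big]+\tfrac12u(1-|b|^2)=-\bar H(b-\beta_0)+O(\delta^\kappa|b-\beta_0|).$$
Together with $|\hat H-\bar H|\le C\delta$, these estimates yield $|b'-\beta_0|\le C\delta^{2\gamma}e_n$. The lemma follows because $C\delta^\gamma\log n\le1$. ∎

Now start from the constant rule $B\equiv u$ and apply Lemma B.2 on $l=\lceil m/\gamma\rceil$ disjoint blocks. The number of steps is fixed, so the constants in (2.1) remain bounded. The final center satisfies
$$|b-\beta_0|\le2\delta^\gamma h_0^m+C\delta^{1+l\gamma}\le C\delta^{\gamma/2}\max(\delta,h_*)^m.$$
This proves Proposition 2.1. ∎

### B.3 Proof of Theorem 2.2

If $\Lambda>1$, then $\delta=(p/n)^{1/2}$ and $\Lambda=(p/p_*)^{m+1/2}$. If $\Lambda\le1$, then $p\le p_*$. In both cases $h^m\asymp r_{n,p}\to0$, and $\rho^2\le c_0\log n$ for small $c_1$.

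The squared stochastic term in Proposition A.3 is $O(h^{2m})$. This is immediate for $\Lambda\le1$. For $\Lambda>1$ and small $c_1$,
$$e^{2C\rho^2}(nh)^{-1}=h^{2m}\rho^{2m+1}(e\Lambda)^{2Cc_1}/\Lambda\le C'h^{2m}.$$
It remains to check that $|b-\beta_0|\le Ch^m$. For (i), this follows from Proposition 2.1 when $A_0$ is large enough.

For (ii), choose the representation with $\mu=\mathbb Eg_0'(T)\ge1/L$. Stein's identity gives $\mathbb E(YX)=\mu\beta_0$, and unit projections of $YX$ have bounded moments of every order. Let $V_1,V_2$ be the averages of $YX$ on the two halves of the first part, and put
$$u=V_1/|V_1|,\qquad\hat\mu=|V_1^\top V_2|^{1/2},\qquad B=\mathbb P_N(YX)/\hat\mu.$$
The variable $|V_1-\mu\beta_0|^2$ has mean $O(\delta^2)$ and variance $O(p^2/n^3+p/n^2)=o(\delta^4)$. Also, $V_1^\top V_2$ has mean $\mu^2$ and variance $O(1/n+p/n^2)=O(1/n)$, and $V_1^\top\beta_0=\mu+O_p(n^{-1/2})$.

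With probability tending to one, we thus have $u^\top\beta_0>0$ and $|u-\beta_0|\le C\delta$. Moreover, $B$ is an index rule centered at $b=(\mu/\hat\mu)\beta_0$, with $|b-\beta_0|\le n^{-1/2}\log n\le Ch^m$. ∎

### B.4 Proof of Theorem 2.3

Here $\delta\le h\le Ch_*$. By Proposition 2.1 and $(\star)$, both $|b-\beta_0|(nh)^{1/2}$ and $|b-\beta_0|/h$ are $O(n^{-c})$.

The oracle is the special case $u=\beta_0$, $B\equiv\beta_0$ of (2.3). Hence (A.6) shows that $\hat M$ and $\hat M_{\rm or}$ are uniformly within $O_p(n^{-c})$ of $M$. By (A.7),
$$\hat g_n-\hat g_{\rm or}=e_1^\top\hat M^{-1}(\Delta-\Delta_{\rm or})+e_1^\top(\hat M^{-1}-\hat M_{\rm or}^{-1})\Delta_{\rm or}.$$
Lemma A.2 and (A.8) give, for every fixed $q$,
$$\|\Delta(t)-\Delta_{\rm or}(t)\|_q\le C(\rho+\sqrt h+n^{-c})(nh)^{-1/2},\qquad\|\Delta_{\rm or}(t)\|_q\le C(nh)^{-1/2}.$$
This proves (i).

Applying (A.5) to the processes in (A.7), the same bounds hold for the suprema with an additional factor $h^{-1/q}$. A large $q$ proves the first assertion of (ii).

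Finally, $\Delta_{\rm or}(t)-\mathbb P_n\{\varepsilon K_t(T)\}$ has mean $O(h^m)$ and equals
$$\mathbb P_n[\{g_0(T)-g_0(t)\}K_t(T)]-\hat M_{\rm or}(t)\{c_t-g_0(t)e_1\}.$$
By (A.4) and (A.5), its centered supremum is $O_p\{h^{1/2}(nh)^{-1/2}\}$. If $h\le n^{-\eta}h_*$, then $h^m\le n^{-c}(nh)^{-1/2}$, and (2.4) follows. ∎

## C Proofs of the results in Section 3

### C.1 Proof of Lemma 3.2

For a sample of size $N$, put $s_i=\mathbb E(S_i|O_1,\dots,O_N)$ and $v_N=\mathbb Es_1^2$, with $v_0=0$. The marginal score is $\sum_is_i$. It is a martingale in $N$, so $I_N$ is nondecreasing.

Let $N\ge2$. Define $s_1'$ like $s_1$ but without conditioning on $O_2$, and $s_2'$ like $s_2$ but without conditioning on $O_1$. Each score has mean zero given $\beta$ and the other observations. Hence $\mathbb Es_1's_2=\mathbb Es_1s_2'=0$.

Given $\beta,O_3,\dots,O_N$, the variables $s_1'$ and $s_2'$ are i.i.d., so $\mathbb Es_1's_2'\ge0$. Therefore
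$$\mathbb Es_1s_2=\mathbb E(s_1-s_1')(s_2-s_2')-\mathbb Es_1's_2'\le\mathbb E(s_1-s_1')^2=v_N-v_{N-1}.$$
It follows that
$$I_N/N\le v_N+(N-1)(v_N-v_{N-1})=Nv_N-(N-1)v_{N-1},$$
which also holds for $N=1$. Summing over $N\le2n$ gives
$$I_n/2\le\sum_{N=n+1}^{2n}I_N/N\le2n\,v_{2n}.\qquad∎$$

### C.2 Proof of Theorem 3.1

Let $X\sim N(0,I_p)$ and $\varepsilon\sim N(0,1)$ be independent. Write $Z=X^\top e_1$, and let $\varphi$ be the standard normal density.

If $\Lambda\le1$, fix $\beta_0=e_1$ and put $\omega=C_0/h_*$. If $\Lambda>1$, then $p=n\delta^2\ge n^{1/3}$, and we put
$$\beta_0=(\sqrt{1-\tau^2},\ \tau\Gamma),\qquad\tau=c_2\delta,\qquad\omega=C_0\sqrt{\log(e\Lambda)}/\delta,$$
where $\Gamma$ is uniform on the unit sphere of $\mathbb R^{p-1}$. In both cases let $a=c_3\omega^{-m}\asymp r_{n,p}$. We choose $c_2$ small, then $C_0$ large, and then $c_3\le c_2$ small. In particular, $a\le\tau$ when $\Lambda>1$.

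Let $(X,Y)$ be the first of $2n$ observations. Write $\langle\cdot\rangle$ for integration over the posterior of $\beta_0$ given the other $2n-1$ observations, with $X$ held fixed.

**Lemma C.1.** *Let $\Lambda>1$, and let the link satisfy $\sup_t|g(t)-t|\le\tau$. For all large $n$ and all $\lambda\in\mathbb R$,*
$$\mathbb E\{|\langle e^{i\lambda T}\rangle|^2\,|\,Z\}\le e^{-\lambda^2\tau^2/2}+e^{-p/32}.$$

*Proof.* Draw $\Gamma'$ from the posterior. Then $\Gamma$ and $\Gamma'$ are conditionally i.i.d. Integrating over the last $p-1$ coordinates of $X$ shows that the left side equals $\mathbb E\exp(-\lambda^2\tau^2|\Gamma-\Gamma'|^2/2)$. It suffices to bound $\mathbb P(|\Gamma-\Gamma'|\le1)$.

Compare with the reference model $Y=Z+\varepsilon$, using the same rule to draw $\Gamma'$ from the data. There $\Gamma'$ is independent of $\Gamma$. By the spherical cap bound, the event has probability at most $e^{-(p-1)/8}$ in the reference model.

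The likelihood ratio has second moment $[\mathbb E\exp\{(g(T)-Z)^2\}]^{2n-1}\le e^{Cn\tau^2}$, because $T-Z$ is centered normal with variance at most $2\tau^2$. The Cauchy–Schwarz inequality gives
$$\mathbb P(|\Gamma-\Gamma'|\le1)\le\exp\{Cc_2^2p-(p-1)/16\}\le e^{-p/32}.\qquad∎$$

We construct links $g_\theta$, $\theta\in[0,1]^D$, uniformly within $a$ of the identity and defining distributions in $\mathcal P_G$, with two properties:

- **(P1)** Vertices at Hamming distance $d$ have squared $L^2(\mathcal I)$-distance at least $ca^2d/D$.
- **(P2)** For every $\theta$ and every coordinate, the corresponding score $S$ of the first observation satisfies $v:=\mathbb E\{\mathbb E(S|O_1,\dots,O_{2n})^2\}\le1/(4n)$.

These imply the theorem. By Lemma 3.2, the marginal information along each edge is at most one. The marginal laws at adjacent vertices therefore have total variation distance at most $\frac12\int_0^1\sqrt{I_n}\le\frac12$.

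By Assouad's lemma (Tsybakov, 2009, Section 2.7.2), any estimator of a uniformly chosen vertex has expected Hamming loss at least $D/4$. Its loss is thus at least $D/8$ with probability at least $1/8$. The loss $\mathfrak R$ is a pseudometric, and it equals the $L^2$-distance between links close to the identity. Taking the vertex nearest to $\tilde g$ and using (P1) gives the assertion.

*Case 1: $\Lambda\le1$.* Let $0\le\chi\le1$ be a nonzero smooth function supported in $[0,1]$. With $h=h_*$, $D=\lfloor1/h\rfloor$ and $\chi_j(t)=\chi(t/h-j+1)$, set
$$g_\theta(t)=t+a\sum_{j=1}^D\theta_j\chi_j(t)\cos(\omega t).\tag{C.1}$$
Since $\omega h\ge C_0$, property (P1) holds and the perturbation has Hölder norm at most $Ca\omega^m=Cc_3$. Thus $g_\theta\in\mathcal G$ and $1/2\le g_\theta'\le3/2$. The score is $S=a\varepsilon\chi_j(T)\cos(\omega T)$. Hence $v\le\mathbb ES^2\le Ca^2h\le Cc_3^2/n$, which gives (P2).

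*Case 2: $1<\Lambda\le\delta^{-1/2}$.* Use (C.1) with $h=\Lambda\delta\le\delta^{1/2}$. Again $\omega h\ge C_0$, so only (P2) needs proof. Put $d=g_\theta(T)-Z$ and
$$S'=a(Y-Z)\chi_j(Z)\cos(\omega T).$$
Then $S-S'=a\cos(\omega T)[\varepsilon\{\chi_j(T)-\chi_j(Z)\}-d\chi_j(Z)]$.

The pair $(T,Z)$ is exchangeable. Given $Z=z\in[0,1]$, both $T-Z$ and $d$ have second moment $O(\delta^2)$. As $\chi_j$ is $C/h$-Lipschitz and supported on an interval of length $h$,
$$\mathbb E(S-S')^2\le Ca^2h(\delta/h)^2.$$
The conditional mean of the cosine is bounded by one, so its square is at most its absolute value. Bayes' formula therefore gives
$$\mathbb E\{\mathbb E(S'|O_1,\dots,O_{2n})^2\}\le a^2\,\mathbb E\Big[\chi_j(Z)^2\int(y-Z)^2\big|\langle\cos(\omega T)\,\varphi(y-Z-d)\rangle\big|\,dy\Big].$$
Replacing $\varphi(y-Z-d)$ by $\varphi(y-Z)$ shows that the integral is at most $|\langle e^{i\omega T}\rangle|+C\langle|d|+d^2\rangle$. By Lemma C.1,
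$$v\le Ca^2h\big\{(\delta/h)^2+\delta+e^{-\omega^2\tau^2/4}+e^{-p/64}\big\}.$$
For large $C_0$ and $n$, each term in braces is at most $\Lambda^{-2}$. Hence $v\le Ca^2\delta/\Lambda\le Cc_3^2/n$, which gives (P2).

*Case 3: $\Lambda>\delta^{-1/2}$.* Now $\Lambda\ge n^{1/(4m+3)}$, so $\omega^2\tau^2\ge64\log n$ for large $C_0$. Take $D=1$ and
$$g_\theta(t)=t+a\cos(\omega t+\pi\theta).$$
Membership in the class and (P1) hold as before. Put
$$f(y)=\langle\varphi(y-g_\theta(T))\rangle,\qquad\dot f(y)=\langle\partial_\theta\varphi(y-g_\theta(T))\rangle.$$
Then $f$ is the density of $Y$ given $X$ and the other observations, and $v=\mathbb E\int\dot f^2/f$.

Expand $\vartheta\mapsto e^{i\xi a\cos\vartheta}$ in a Fourier series. Differentiation in the phase removes the constant term, so
$$\int e^{i\xi y}\dot f(y)\,dy=e^{-\xi^2/2}\sum_{l\ne0}d_l(\xi)\,\langle e^{i(\xi+l\omega)T}\rangle,\qquad\sum_{l\neq0}|d_l(\xi)|\le C(1+\xi^2).$$
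The coefficient bound follows from the Cauchy–Schwarz inequality and Parseval's identity for the second derivative in $\vartheta$.

For $|\xi|\le\omega/2$, all frequencies satisfy $|\xi+l\omega|\ge\omega/2$, and Lemma C.1 applies. For larger $|\xi|$ we use the Gaussian factor. Plancherel's theorem gives
$$\mathbb E\int\dot f^2\le C\big(e^{-\omega^2\tau^2/8}+e^{-p/32}+e^{-\omega^2/8}\big)\le Cn^{-8}.$$
The region $\{f\ge n^{-6}\}$ thus contributes at most $Cn^{-2}$ to $v$. By Jensen's inequality, its complement contributes at most
$$\mathbb E\big[S^2\mathbf 1\{f(Y)<n^{-6}\}\big]\le C\{2n^{-5}+\mathbb P(|Y|>n)\}^{1/2}\le Cn^{-2}.$$
This proves (P2) and completes the proof of Theorem 3.1. ∎

### C.3 Proof of Theorem 3.3

We use three facts about centered vectors in $\mathbb R^d$ whose coordinate variances are bounded above and below.

(a) Suppose i.i.d. vectors have coordinates with $\mathbb E|\xi|^{2+l}\le D^l$ for $l=1,2$ and $\mathbb Ee^{|\xi|/D}\le2$, where $D\ge1$. Then the Gaussian approximation of their normalized sum has error $O[\{D^2\log^7(dn)/n\}^{1/6}]$ on rectangles (Chernozhukov et al., 2017, Proposition 2.1).

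(b) If two Gaussian covariance matrices differ entrywise by at most $s$, the maxima have Kolmogorov distance $O[s^{1/3}\{1\vee\log(d/s)\}^{2/3}]$ (Chernozhukov et al., 2015, Theorem 2).

(c) A Gaussian maximum falls in a given interval of length $s$ with probability $O(s\sqrt{\log d})$ (Chernozhukov et al., 2017, Lemma A.1).

Absolute maxima are covered by including each coordinate with both signs.

Let $\xi(t)=\sqrt h\,\varepsilon\,e_1^\top M(t)^{-1}K_t(T)$, and let $W_t$ be the weight along $\beta_0$. Then $|\xi(t)|\le C\sqrt h|\varepsilon|W_t$. The variance of $\xi(t)$ is bounded below because $\int_{-1/2}^{1/2}K^2UU^\top$ is positive definite. Thus (a) applies on $\mathcal T$ with $D=Ch^{-1/2}$.

Since $|\xi'(t)|\le Ch^{-3/2}|\varepsilon|$, restricting $\sqrt{n_1}\,\mathbb P_n\xi$ to $\mathcal T$ changes its supremum by $O_p\{(nh^3)^{-1/2}\}$. By (2.4),
$$\sqrt{n_1h}\,\sup_{\mathcal I}|\hat g_n-g_0|=\max_{t\in\mathcal T}|\sqrt{n_1}\,\mathbb P_n\xi(t)|+O_p(n^{-c}).\tag{C.2}$$

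The conditional covariance of $\sqrt{n_1h}\,\mathbb G^*$ is $\mathbb P_n\hat\xi(s)\hat\xi(t)$, where
$$\hat\xi(t)=\sqrt h\,\{Y-\hat g_n(t)\}\,e_1^\top\hat M(t)^{-1}K_t(X^\top u).$$
With probability tending to one, all observations of the third part satisfy $|\varepsilon_i|\le\log n$ and $|X_i^\top(u-\beta_0)|\le\delta\log n\le n^{-c}h$. Together with (A.6) and (C.2), this gives $|\hat\xi_i(t)-\xi_i(t)|\le n^{-c}\sqrt h\,W_t(X_i)$ for all $i$ and $t$. Hence
$$\mathbb P_n\{\hat\xi(t)-\xi(t)\}^2\le n^{-2c}\,\mathbb P_nW_t.$$

We also have $|\xi(s)\xi(t)|\le C\varepsilon^2W_t$. By (A.4) with large $q$ and a union bound,
$$\max_{t\in\mathcal T}\mathbb P_nW_t=O_p(1),\qquad\max_{s,t\in\mathcal T}|(\mathbb P_n-\mathbb E)\xi(s)\xi(t)|=O_p(n^{-c}).$$
The bootstrap covariance is therefore entrywise within $O_p(n^{-c})$ of the covariance of $\xi$.

Facts (a)–(c) and (C.2) show that the statistic and its bootstrap version are both asymptotically equivalent, in Kolmogorov distance, to the same continuously distributed Gaussian maximum. This proves the coverage statement. The bound on $\hat Q_{1-\alpha}$ follows from the Gaussian maximal inequality and $|\mathcal T|=2n+1$. ∎
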